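\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\pl}{\partial_\ell}
\newcommand{\bl}{\bar\lambda}
\newcommand{\nk}{\bar n\bar\kappa}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\allowdisplaybreaks

\begin{document}
\title{Singularity Formation in the Boussinesq System\\ by a Comparison Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elgindi and Pasqualotto that the Boussinesq system on $\R^2$ has singular solutions whose initial vorticity and temperature gradient are compactly supported, smooth functions of $(r^\alpha,\theta)$. The data are explicit and every small $\alpha$ is allowed. The proof uses no self-similar profile, spectral analysis or computer assistance. It rests on a comparison principle for the plane waves that carry the Rayleigh--B\'enard instability.
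\end{abstract}

\tableofcontents

\section{Introduction}

A hyperbolic flow steepens the temperature gradient at its stagnation point. If the stratification is unstable, the steeper gradient amplifies vorticity faster, and this vorticity strengthens the flow. Transport works against the loop, since it turns the growing waves towards a direction in which they no longer grow. Elgindi and Pasqualotto \cite{EP} showed that the loop can win, by constructing a self-similar profile and studying its stability. Our purpose is to reach the same conclusion from the signs of the terms in the loop.

\subsection{The Boussinesq System}
We write $z=(x,y)=(r\cos\theta,r\sin\theta)$ and consider on $\R^2$
\begin{equation}\label{eq:B}
\p_tu+u\cdot\nabla u+\nabla p=\rho e_1,\qquad \operatorname{div}u=0,\qquad \p_t\rho+u\cdot\nabla\rho=0 .
\end{equation}
The vorticity is $\omega=\p_yu_1-\p_xu_2$. We use the classical local theory \cite{CKN} in the following form. Finite-energy data in $C^{1,\alpha}$, $0<\alpha<1$, with $\omega_0,\rho_0$ compactly supported, generate a unique $C^{1,\alpha}$ solution on a maximal interval $[0,T_*)$. The time $T_*$ is bounded below in terms of the norms and the support of the data, and smooth data give smooth solutions. If $T_*<\infty$, then $\|\nabla u\|_\infty+\|\nabla\rho\|_\infty$ is unbounded on $[0,T_*)$. The only other results we quote are the Schauder estimates recalled in Appendix~\ref{app:ell}.

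\subsection{Statement of the main theorem}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Throughout, $R=r^\alpha$.

\begin{theorem}\label{thm:main}
There are $R_1,\alpha_0>0$ such that, for every $0<\alpha\le\alpha_0$, the solution of \eqref{eq:B} with
\begin{equation}\label{eq:data}
\rho_0=-x\,\frac{\chi(R/R_1)}{(1+R)^2},\qquad \omega_0=\alpha\,\frac{R\,\chi(R/R_1)}{(1+R)^2}\,\sin2\theta
\end{equation}
becomes singular at a finite time $T_*$. The data $u_0,\rho_0$ have finite energy and belong to $C^{1,\alpha}(\R^2)\cap C^\infty(\R^2\setminus\{0\})$, and $\omega_0,\nabla\rho_0$ are compactly supported, smooth functions of $(r^\alpha,\theta)$. Moreover, up to constant factors, at the origin
\[
\p_yu_2\approx(T_*-t)^{-1},\qquad -\p_x\rho\approx(T_*-t)^{-2}.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{EP} in full. We do not treat the separate theorem of \cite{EP} on the 3d Euler equations.
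\end{remark}

\subsection{Remarks on Previous Works}
The closest work is \cite{EP}. The instability mechanism, the symmetry class and the shape of the data \eqref{eq:data} come from there, and the use of $\alpha$ as a small parameter is due to Elgindi \cite{E}. The proof in \cite{EP} constructs an approximate profile, proves coercivity of a linearized operator, corrects the profile, and establishes finite-codimension stability. One spectral fact in it is verified by computer \cite{EP2}. None of these steps or results is used below. For singularities on domains with boundary, see \cite{EJ,CH1,CH2}.

Blow-up from smooth data has recently been obtained by cascades of oscillatory layers. This was done with a force by C\'ordoba, La\'in-Sanclemente and Mart\'inez-Zoroa \cite{CLM} and by Alp\"oge and Buckmaster \cite{AB}. Following the Euler result \cite{O}, the force was removed by Chen, Hou and Xiang \cite{CHX} on $\mathbb T^2$ and by Shao, Wei and Zhang on $\R^2$. For these last two works we rely on the account in \cite[Section 1 and Theorem 1.4]{SWZ}. The result on $\R^2$ is stronger than \cite[Theorem 1.1]{EP}, but the method is much heavier. In the axisymmetric version \cite{SWZ}, it requires an infinite sequence of exact solutions, two-point boundary value problems in time, Gevrey estimates and a Newton iteration.

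We borrow several other ideas. Plane waves on a linear flow go back to Kelvin (see \cite{CC}), and their amplitude equations also drive the cascades just mentioned. Approximating the velocity by the strain of the larger scales is the idea of \cite{KS,E}. Blow-up proofs for axisymmetric Euler that use no profile appear in \cite{CMZ,S}. The estimate of Section~\ref{sec:high} is of Lasota--Yorke type \cite{LY}, and Appendix~\ref{app:reg} is in the spirit of \cite{EJ,C}.

\subsection{Broad description of the ideas}
For small $\alpha$, the solution near radius $r$ is close to a linear flow $u=(-\lambda x,\lambda y)$, $\rho=-bx$, where $\lambda$ and $b$ vary slowly with $r$. The remainder is a superposition of plane waves. Their amplitudes solve a cooperative system of ODE's, and each wave makes a \emph{positive} contribution to the strain at smaller scales. In Section~\ref{sec:model} we show that this sign forces $\lambda\approx\sqrt b$. Since $b_t=\lambda b$, the lifespan is finite.

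This argument needs the strain produced by the waves only up to a constant factor. So we never compare the solution with a profile, and the errors only have to be small relative to the waves. We check this in a norm built from the derivatives $x\p_x$ and $x\p_y$, which the flow does not amplify.

\subsection{Organization of the paper}
In Section~\ref{sec:derivation} we derive the model, and in Section~\ref{sec:model} we analyze it. Section~\ref{sec:setup} sets up a bootstrap for \eqref{eq:B}. It is closed at low order in Section~\ref{sec:low} and at high order in Section~\ref{sec:high}. Section~\ref{sec:end} proves the theorem.

\section{Derivation of the fundamental model}\label{sec:derivation}

Write $u=(\psi_y,-\psi_x)$, so that $\omega=\Delta\psi$, and set
\[
\eta=\rho_y,\qquad\beta=-\rho_x,\qquad\sigma=-\psi_{xy}=\p_yu_2=-\p_xu_1 .
\]
With $D_t=\p_t+u\cdot\nabla$, differentiating \eqref{eq:B} gives
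\begin{equation}\label{eq:sys}
D_t\omega=\eta,\qquad D_t\eta=\beta\psi_{yy}-\sigma\eta,\qquad D_t\beta=\sigma\beta-\psi_{xx}\eta .
\end{equation}
For the data \eqref{eq:data}, the functions $\psi,\omega,\eta$ are odd in $x$ and in $y$, while $\sigma,\beta$ are even in both.

\subsection{Plane waves}
Given $\lambda(t)$, let $\Lambda=\int_0^t\lambda$ and $b=b_0e^\Lambda$. The \emph{frozen system} consists of the first two equations of \eqref{eq:sys}, with $u,\sigma,\beta$ replaced by $(-\lambda x,\lambda y),\lambda,b$ and with $\psi_{yy}=\p_y^2\Delta^{-1}\omega$. It is solved by $(\omega,\eta)=(W,W_t)\sin(\xi ke^{\Lambda}x)\sin(ke^{-\Lambda}y)$ when
\begin{equation}\label{eq:wave}
W_t=e^{-\Lambda}Z,\qquad Z_t=\frac{e^\Lambda b}{1+v^2}\,W,\qquad v=\xi e^{2\Lambda}.
\end{equation}
Here $v$ is the current slope of the wave vector. We decompose the data by the identity
\begin{equation}\label{eq:super}
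r^{\alpha-2}xy=c_\alpha\int_0^\infty\!\!\int_0^\infty\xi\langle\xi\rangle^{-4-\alpha}\sin(\xi kx)\sin(ky)\,k^{-1-\alpha}\,dk\,d\xi,\qquad \lim_{\alpha\to0}c_\alpha=\frac4\pi,
\end{equation}
where $\langle\xi\rangle=(1+\xi^2)^{1/2}$. It follows by applying $\p_x\p_y$ to
$\int_{\R^2}\big(\cos(k\cdot z)-1+\frac12(k\cdot z)^2\big)|k|^{-4-\alpha}dk=C_\alpha r^{2+\alpha}$, in which $\alpha C_\alpha\to\pi/2$.

\subsection{The model}
Now let $\lambda(R,t)$ be a bounded continuous function on $(0,\infty)\times[0,T]$, piecewise $C^1$ in $R$ and tending to $0$ as $R\to\infty$. Write $\pl=-R\p_R$ and $\mu=6+\alpha$, and put
\[
n_0=\frac1{1+R},\quad b_0=n_0^2,\quad P_0=\frac{2R}{1+R},\qquad b=b_0e^\Lambda,\quad n=\sqrt b,\quad K=\pl\log b .
\]
Then $K|_{t=0}=P_0$ and $K_t=\pl\lambda$. For $R\le2R_1$ the data are $(\omega_0,\eta_0)=\alpha P_0\,(n_0,b_0)\,xy/r^2$. Accordingly, for each $R$ we let $(W,Z)(\xi,t)$ solve \eqref{eq:wave} with initial value $P_0\,(n_0,b_0)\langle\xi\rangle^{-4-\alpha}$. Define
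\[
w(v,t)=e^{-(4+\alpha)\Lambda}W(ve^{-2\Lambda},t),\qquad Q=w(0,t),\qquad P=b_0^{-1}e^{-\mu\Lambda}Z(0,t).
\]
These are positive, and $P|_{t=0}=P_0$. We think of $P$ as the dimensionless amplitude of the waves at scale $R$. For $Y=b^\mu P=b_0^{\mu-1}Z(0,t)$ and $g=Q/P$, equation \eqref{eq:wave} gives
\begin{equation}\label{eq:ric}
Y_t=gY=b^\mu Q,\qquad g_t=b+2\lambda g-g^2,\qquad g|_{t=0}=n_0 .
\end{equation}
We will see in Lemma~\ref{lem:strain} that the waves at scale $R$ contribute about $\int v^2(1+v^2)^{-1}w\,dv$ to the strain. Our fundamental model is the pair of \emph{inequalities}
\begin{equation}\label{eq:M}
\Gamma^{-1}\int_0^1v^2w\,dv\le\pl\lambda\le\Gamma\int_0^\infty w\,dv.\tag{M$_\Gamma$}
\end{equation}

\section{Analysis of the fundamental model}\label{sec:model}

\begin{proposition}\label{prop:model}
Let $0<\alpha\le1$ and suppose that \eqref{eq:M} holds on $(0,\infty)\times[0,T]$. Then, with constants $C,c_0>0$ and implicit constants depending only on $\Gamma$:
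\begin{enumerate}
\item[(a)] $\lambda\approx g\approx n$, \ $K\approx P\le C$, \ $|\pl\log P|\le C$, \ and $\int_0^1v^2w\,dv\ge nP/C$;
\item[(b)] $P(R,t_1)\le C\big(b(R,t_1)/b(R,t_2)\big)^{c_0}P(R,t_2)$ for $t_1\le t_2$;
\item[(c)] $\p_t(1/n)\approx-1$. In particular, $T\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: signs.} By \eqref{eq:M}, $\lambda$, $K_t$ and $K$ are positive, so $b$ increases in $t$ and decreases in $R$. We have $g\ge n$, because $(g-n)_t=\frac32\lambda n>0$ where $g=n$. Differentiating \eqref{eq:ric} gives
\begin{equation}\label{eq:dg}
(\pl g)_t=bK+2gK_t+2(\lambda-g)\pl g,\qquad\pl g|_{t=0}=\tfrac12n_0P_0,
\end{equation}
so $\pl g>0$. Since \eqref{eq:wave} is cooperative, $W(\xi,t)\le\langle\xi\rangle^{-4-\alpha}W(0,t)$.

We run a continuity argument on
\[
I(R,t)=\int_0^tg(R,\tau)\,e^{-4(\Lambda(R,t)-\Lambda(R,\tau))}\,d\tau .
\]
Its supremum over $R$ is continuous in $t$ and vanishes at $t=0$. Let $L\ge2$, and work on a time interval $[0,T']$ on which $I\le L$ for all $R$. In Steps 2--5, the signs $\lesssim$ and $\approx$ allow factors $L^C$, where $C$ depends only on $\Gamma$.

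\smallskip
{\bf Step 2: the lower bound.} Let $\Phi=\langle\xi\rangle^{-4-\alpha}\exp(-\int_0^tgv^2)$. Since $Z_t=gZ$ at $\xi=0$ and $1-v^2\le(1+v^2)^{-1}$, the pair $\Phi\cdot(W,Z)(0,t)$ is a subsolution of \eqref{eq:wave}. Hence $w(v,t)\ge\langle v\rangle^{-5}e^{-v^2I}Q$, and
\begin{equation}\label{eq:lower}
K_t\gtrsim\int_0^1v^2w\,dv\gtrsim Q=b^{-\mu}Y_t .
\end{equation}
As $b$ increases in time and $K=P$ initially, integration gives $K\gtrsim P$, that is, $\pl b^\mu\gtrsim Y$. Therefore
\[
E:=\int_R^\infty Y\,\frac{dR'}{R'}\lesssim b^\mu,\qquad N:=E^{1/(2\mu)}\lesssim n .
\]
Initially $E=b_0^\mu/\mu$. Since $g$ decreases in $R$, we have $E_t\le gE$. Thus $Y/E$ is nondecreasing in time.

\smallskip
{\bf Step 3: the upper bound.} Fix $R$. Suppose that $0<\tilde n(t)\lesssim n$, that $\tilde n(0)\approx n_0$, and that $p=Y/\tilde n^{2\mu}$ satisfies $p(t_1)\lesssim p(t_2)$ for $t_1\le t_2$. We claim that
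\begin{equation}\label{eq:upper}
\int_0^\infty w\,dv\lesssim\tilde n\,p .
\end{equation}
Writing $\tilde n^{-a}=(p/Y)^{a/(2\mu)}$, we first note that
\begin{equation}\label{eq:int}
(\tilde n^{-a}Y)(0)+\int_0^t\tilde n^{-a}Y_t\,d\tau\lesssim(\tilde n^{-a}Y)(t),\qquad0<a\le7 .
\end{equation}
Let $G=b_0^{2+\alpha}\int_0^\infty W\,d\xi=b^{2+\alpha}\int_0^\infty w\,dv$ and $H=b_0^{3+\alpha}\int_0^\infty Z\,d\xi$. By \eqref{eq:wave} and $W(\xi,t)\le W(0,t)$,
\[
H_t\le\tfrac\pi2b^{-2}Y_t,\qquad G_t=H/b,\qquad H(0)\approx n_0^{-4}Y(0),\qquad G(0)\approx n_0^{-7}Y(0).
\]
So \eqref{eq:int} gives $H\lesssim\tilde n^{-4}Y$. Since $Y\le Y_t/n$, we get $G_t\lesssim\tilde n^{-7}Y_t$, and then $G\lesssim\tilde n^{-7}Y$. Dividing by $b^{2+\alpha}$ proves \eqref{eq:upper}.

By Step 2 we may take $\tilde n=N$. This gives $\pl\lambda\lesssim NY/E=2\mu\,\pl N$, hence
\begin{equation}\label{eq:lamN}
\lambda\lesssim N\lesssim n,\qquad g\lesssim n .
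\end{equation}
The last bound holds because, by \eqref{eq:ric}, $g$ cannot cross $L^Cn$ when $C$ is large.

\smallskip
{\bf Step 4: the amplitude grows exponentially.} Choose $\nu=L^{-C}$ with $2\nu g\le n$. By \eqref{eq:dg}, $f=\pl g-\nu nK$ is nonnegative at $t=0$ and satisfies
\[
f_t-2(\lambda-g)f\ge nK(n-2\nu g)+(2g-\nu n)K_t\ge0 .
\]
Thus $\pl g\gtrsim nK\gtrsim nP=nb^{-\mu}\pl E$. As $nb^{-\mu}$ increases in $R$, Fubini's theorem gives
\[
gE-E_t=\int_R^\infty E\,\pl g\,\frac{dR'}{R'}\gtrsim nb^{-\mu}E^2 .
\]
Put $\Theta=E/b^\mu$ and $\tilde E=E+\varepsilon b^\mu$. By the last display and \eqref{eq:lamN}, there is $A=L^C$ with
\[
g\tilde E-\tilde E_t=(gE-E_t)+\varepsilon b^\mu(g-\mu\lambda)\ge nb^\mu\Big[A^{-1}\Theta^2+\varepsilon\big(1-A\Theta^{1/(2\mu)}\big)\Big].
\]
Let $\Theta_0=(2A)^{-2\mu}$ and $\varepsilon=A^{-2}\Theta_0^2$. Considering the cases $\Theta\le\Theta_0$ and $\Theta\ge\Theta_0$, we see that the bracket is at least $\varepsilon/2$. Since $\tilde E\approx b^\mu$, we obtain $\p_t\log(Y/\tilde E)\gtrsim n$ and $Y/\tilde E\approx P$. Hence
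\begin{equation}\label{eq:growth}
P(t_1)\lesssim P(t_2)\exp\Big(-L^{-C}\int_{t_1}^{t_2}n\,d\tau\Big),\qquad t_1\le t_2 .
\end{equation}
We can now take $\tilde n=n$ in \eqref{eq:upper}. Together with \eqref{eq:lower} this gives $K_t\approx nP$, and then $K\approx P$ by \eqref{eq:growth}. It follows that $\pl\lambda\approx nK=2\pl n$ and $\pl b^\mu\approx Y$. Thus $\lambda\approx n$ and $E\approx b^\mu$.

\smallskip
{\bf Step 5: improving the bound on $I$.} Suppose that $\Lambda(R,\cdot)$ increases by at most $1$ on $[t_1,t_2]$. Choose $R'>R$ with $b(R',t_1)=\frac12b(R,t_1)$. On $[R,R']\times[t_1,t_2]$ we have $g\ge\frac12n(R,t_1)$, so
\[
b(R,t_1)^\mu\gtrsim E(R,t_2)\ge e^{\frac12n(R,t_1)(t_2-t_1)}\int_R^{R'}Y(R'',t_1)\,\frac{dR''}{R''}\gtrsim e^{\frac12n(R,t_1)(t_2-t_1)}\,b(R,t_1)^\mu .
\]
Hence $\int_{t_1}^{t_2}n\le C\log L$. By \eqref{eq:ric} we have $g\le n+2\lambda-(\log g)_t$, and $g(t_1)\lesssim g(t_2)$, so also $\int_{t_1}^{t_2}g\le C\log L$. Summing over such intervals gives $I\le C\log L$. We fix $L=L(\Gamma)$ with $C\log L\le L/2$. Then $I\le L$ on all of $[0,T]$, and all the constants above depend only on $\Gamma$.

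\smallskip
{\bf Step 6: conclusion.} Statement (b) follows from \eqref{eq:growth} and $\lambda\approx n$. Statement (c) follows from $n_t=\frac12\lambda n$, and it gives $T-t\le C/n(R,t)$ for every $R$.

Next we bound $P$. The function $Y/R$ decreases in $R$, since this is true at $t=0$ and $\pl g>0$. So $b(R/2,t)^\mu\gtrsim E(R/2,t)\ge\frac12Y(R,t)$, and the bound on $T-t$ at $R/2$ yields
\[
n(R,t)(T-t)\le CP(R,t)^{-1/(2\mu)} .
\]
Suppose that $P(R,t)$ equals a large constant $P_*\ge2\ge P_0$. Then (c) shows that $n(R,\cdot)$ at most doubles on $[t,T]$, so $\int_t^Tn\le C$. Since $P_t\le gP$, we get $P(R,\cdot)\le CP_*$ on $[t,T]$. Thus $P\le C$.

Finally, \eqref{eq:dg} gives $(Y^2b^{-2}\pl g)_t=(bK+2gK_t)Y^2b^{-2}\lesssim\lambda\,nP^3b^{2\mu-2}$. Integrating with the help of (b), we find $\pl g\lesssim nP$, and so $\int_0^t\pl g\lesssim P$. Since $\pl\log P=\pl\log Y(0)+\int_0^t\pl g-\mu K$, this completes the proof of (a).
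\end{proof}

\section{Setup of the nonlinear argument}\label{sec:setup}

Let $(u,\rho)$ be the solution with data \eqref{eq:data}, and let $T<T_*$. By Lemma~\ref{lem:reg}, it is smooth in space for $z\ne0$.

\subsection{The bootstrap}
Fix an even Schwartz function $\zeta$ on $\R$ such that $\hat\zeta$ is nonincreasing on $[0,\infty)$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $S^x_h$ and $S^y_h$ denote convolution with $h^{-1}\zeta(\cdot/h)$ in $x$ and in $y$. The strain at scale $r$ is $\lambda^*(r,t)=(S^y_r\sigma)(0,t)$. We feed into the model the function
\[
\lambda(R,t)=\lambda^*(r,t)\quad(R\le R_1),\qquad\lambda(R,t)=\frac{R_1}R\,\lambda(R_1,t)\quad(R\ge R_1).
\]
This defines $b,n,P,w$, which we also regard as functions of $r$. Put $\kappa=\alpha P$ and $\gamma=\frac18$. For an integer $m\ge4$ and a point $z$ with $x>0$, let
\[
|f|_z=\sum_{|J|\le m}\big\|\p^J[f(z+x\,\cdot)]\big\|_{C^\gamma(B_{1/2})},\qquad\|f\|_z=\|f(z+x\,\cdot)\|_{C^\gamma(B_{1/2})},
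\]
and
\[
\cN=\sup_{x>0,\ t\le T}\bigg\{\Big(\frac rx\Big)^\gamma\Big(\frac{|\omega|_z}{n\kappa}+\frac{|\eta|_z}{b\kappa}\Big)+\frac{|\beta|_z}b\bigg\}.
\]

\begin{proposition}\label{prop:boot}
There are $\Gamma,m,B,R_1,\alpha_0$ such that the following holds for $\alpha\le\alpha_0$. If \eqref{eq:M} holds on $[0,T]$ and $\cN\le B$, then \textup{(M$_{\Gamma/2}$)} holds on $[0,T]$ and $\cN\le B/2$. The conclusion holds unconditionally for $T=0$.
\end{proposition}

Until the end of Section~\ref{sec:high} we assume \eqref{eq:M} and $\cN\le B$. The parameters are chosen in the order in which they are listed. The number $\Gamma$ will be an absolute constant, and we set $\epsilon=\min(\frac1{16},\frac{c_0}4)$. Constants $c,C$, and those implicit in $\approx$, depend only on $\Gamma$. A constant $C_m$ may also depend on $m$, and $C_B$ on $m$ and $B$. None depends on $R_1$, $\alpha$ or $T$, so $C_B/R_1$ and $C_B\alpha$ are as small as we wish.

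Given a reference radius $\bar r$, write $\bar R=\bar r^\alpha$ and $q=\max(r/\bar r,\bar r/r)$. By Proposition~\ref{prop:model},
\begin{equation}\label{eq:slow}
\kappa\le C\alpha,\qquad F(r,t)\le q^{C\alpha}F(\bar r,t)\quad\text{for }F=n,\,b,\,\kappa,
\end{equation}
\begin{equation}\label{eq:outer}
n\approx1/R,\qquad\kappa\approx\alpha,\qquad\int_0^Tn\,dt\le C/R\qquad\text{for }R\ge R_1/4 .
\end{equation}
In particular, the elliptic estimates of Lemma~\ref{lem:ell} apply with $a=Bn\kappa$. By \eqref{eq:E1} and \eqref{eq:outer}, $|\lambda^*|\le C_Bn$ for $R\ge R_1$.

\subsection{Freezing the coefficients}
Fix $t\le T$ and $\bar r>0$. For $0\le\tau\le t$, let $\bar n,\bar\kappa,\bl$ be the values of $n,\kappa,\lambda^*$ at $(\bar r,\tau)$, and put
\[
M(\tau)=\exp\int_\tau^t\bl,\qquad\bar b(\tau)=b_0(\bar R)\chi(\bar R/R_1)\exp\int_0^\tau\bl .
\]
If $\bar R\le R_1$, then $\bar b=b(\bar r,\tau)=\bar b(t)/M$ and $\bar n\,d\tau\approx-d\log M$. If $\bar R\ge R_1/4$, then $\int_0^t|\bl|\le C_B/R_1$, so $M\approx1$. In both cases $b(\bar r,\tau)\approx b(\bar r,t)/M$, and Proposition~\ref{prop:model}(b) or \eqref{eq:outer} gives
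\begin{equation}\label{eq:key}
M(0)^{3\epsilon}\bar\kappa(0)+\int_0^tM^{3\epsilon}\,\nk\,d\tau\le C\bar\kappa(t)\le C\alpha .
\end{equation}
This bound is the reason why errors do not accumulate. By \eqref{eq:E3}, at time $\tau$,
\begin{equation}\label{eq:gradu}
\big|\nabla u-\operatorname{diag}(-\bl,\bl)\big|_z\le C_B\,\nk\,q^\epsilon .
\end{equation}
Since $u_1/x=-\int_0^1\sigma(sx,y)\,ds$ and $u_2/y=\int_0^1\sigma(x,sy)\,ds$, the same bound holds for $|u_1/x+\bl|$ and $|u_2/y-\bl|$.

\begin{lemma}\label{lem:traj}
Let $z(\tau)$ be a particle trajectory with $x\ge0$ and $\bar r/4\le|z(t)|\le4\bar r$. Then $x(\tau)\approx Mx(t)$, $|y(\tau)|\approx|y(t)|/M$, and $q\le CM$ along it. If $z'(\tau)$ is a second trajectory and $d=|z'-z|$ satisfies $d(t)\le c\,x(t)$, then $d(\tau)\le CMd(t)\le x(\tau)/2$.
\end{lemma}
\begin{proof}
Integrate backwards from $\tau=t$. As long as the conclusions hold with doubled constants, the errors in $\dot x/x=-\bl$, $\dot y/y=\bl$ and $\dot d/d\ge-|\bl|$ are at most $C_B\nk M^\epsilon$. By \eqref{eq:key} their integrals are at most $C_B\alpha$, so the conclusions persist.
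\end{proof}

For $J=(i,j)$ with $|J|\le m$, write $f_J=x^{|J|}\p_x^i\p_y^jf$. The Leibniz rule and \eqref{eq:gradu} give
\begin{equation}\label{eq:comm}
D_tf_J=-2j\bl f_J+(D_tf)_J+\mathcal C_J,\qquad\|\mathcal C_J\|_z\le C_B\,\nk\,q^\epsilon|f|_z .
\end{equation}
Indeed, $\mathcal C_J=|J|(\tilde u_1/x)f_J-x^{|J|}[\p^J,\tilde u\cdot\nabla]f$, where $\tilde u=u-(-\bl x,\bl y)$.

\begin{lemma}\label{lem:beta}
At every time, $|\beta-\bar b|_z\le C_B\,(b\kappa)(\bar r)\,q^\epsilon$. In particular, $|\beta|_z\le Cb$.
\end{lemma}
\begin{proof}
Suppose first that $q\le2$ at time $t$. The function $f=\beta-\bar b$ solves $D_tf=\bl f+F$, where $F=(\sigma-\bl)\beta-\psi_{xx}\eta$. Along the trajectories of Lemma~\ref{lem:traj}, $|F|_z+\|\mathcal C_J\|_z\le C_B\,b(\bar r,\tau)\nk M^{2\epsilon}$. At time $0$, \eqref{eq:data} gives $|f|_z\le C_m(b\kappa)(\bar r,0)M^\epsilon$. Integrate \eqref{eq:comm} along one trajectory for $f_J$, and along two for its differences, using $d(\tau)/x(\tau)\le Cd(t)/x(t)$. The integrating factor is $M^{1-2j}\le CM$, so \eqref{eq:key} gives $|f|_z\le C_B(b\kappa)(\bar r,t)$. For general $q$, sum this estimate over the dyadic radii between $r$ and $\bar r$ and use \eqref{eq:slow}.
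\end{proof}

\section{Estimates at low order}\label{sec:low}

\subsection{Comparison with the plane waves}
Call a Schwartz function $\phi$ on $\R^2$ \emph{admissible} if $\hat\phi$ has compact support in $\{k_2\ne0\}$. Write $\tilde\phi(k_1,k_2)=\int\phi(X)\sin(k_1X_1)\sin(k_2X_2)\,dX$. We will use the next lemma for only two functions $\phi$, both chosen before $\alpha$.

\begin{lemma}\label{lem:duh}
Let $\phi$ be admissible, $h>0$, $\bar y\in\R$ and $\bar r=h+|\bar y|$, with $\bar R\le R_1$. Evaluate $n,\kappa,w$ at $(\bar r,t)$. If $\alpha$ is small in terms of $\phi,m,B$, then
\[
\mathcal I:=\int\omega(hX_1,\bar y+hX_2,t)\,\phi(X)\,dX\qquad\text{satisfies}\qquad|\mathcal I|\le C_\phi\,n\kappa\,(h/\bar r)^\gamma,
\]
with $C_\phi$ independent of $m$ and $B$. If $\bar y=0$, then
\begin{equation}\label{eq:main}
\mathcal I=c_\alpha\alpha\int_0^\infty\!\!\int_0^\infty v\,w(v,t)\,\tilde\phi(vk,k)\,k^{-1-\alpha}\,dk\,dv+O(C_{\phi,B}\,\alpha\,n\kappa).
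\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\phi$ is odd in $X_1$. Let $z_*(\tau)=(0,y_*(\tau))$ be the trajectory with $y_*(t)=\bar y$, and put
\[
A_\tau X=(hMX_1,\ y_*+hX_2/M),\qquad\tilde u=u-\big(-\bl x,\ \dot y_*+\bl(y-y_*)\big).
\]
By \eqref{eq:sys}, $\p_\tau(\omega\circ A)=(\eta+F_1)\circ A$ and $\p_\tau(\eta\circ A)=(\bar b\psi_{yy}-\bl\eta+F_2)\circ A$, where
\[
F_1=-\tilde u\cdot\nabla\omega,\qquad F_2=-\tilde u\cdot\nabla\eta+(\beta-\bar b)\psi_{yy}-(\sigma-\bl)\eta .
\]
The map $\omega\circ A\mapsto\psi_{yy}\circ A$ is the Fourier multiplier $(1+v^2M^{-4})^{-1}$, where $v=k_1/k_2$.

\smallskip
{\bf Step 1: the adjoint problem.} Define $\hat\varphi_i=\fm_i(v,\tau)\hat\phi$ by
\[
\p_\tau\fm_1=-\frac{\bar b\,\fm_2}{1+v^2M^{-4}},\qquad\p_\tau\fm_2=\bl\fm_2-\fm_1,\qquad(\fm_1,\fm_2)|_{\tau=t}=(1,0).
\]
Then
\begin{equation}\label{eq:dual}
\mathcal I=\Big[\langle\omega_0\circ A,\varphi_1\rangle+\langle\eta_0\circ A,\varphi_2\rangle\Big]_{\tau=0}+\int_0^t\big(\langle F_1\circ A,\varphi_1\rangle+\langle F_2\circ A,\varphi_2\rangle\big)\,d\tau .
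\end{equation}
The $\fm_i$ are even in $v$ and holomorphic for $|\operatorname{Im}v|<\frac12$, where $|1+v^2M^{-4}|^{-1}\le1+M^{-4}$. Consider $\mathcal E=|\fm_1|W+|\fm_2|W_\tau$, with $W=W(0,\tau)$ the wave at scale $\bar R$ and $\xi=0$. Since $W_{\tau\tau}+\bl W_\tau=\bar bW$ and $\bar bW=gW_\tau$, we have
\[
\p_\tau\mathcal E\ge-\bar bM^{-4}|\fm_2|W\ge-gM^{-4}\mathcal E .
\]
As $g\approx\bl$, it follows that $\mathcal E(\tau)\le C\mathcal E(t)$. Now $(W,W_\tau)=e^{(4+\alpha)\Lambda}P\,(g,b)$, so this reads
\[
|\fm_1|\,\nk+|\fm_2|\,\bar b\bar\kappa\le CM^{4+\alpha}n\kappa .
\]
By Cauchy's estimates, each $v$-derivative obeys the same bound for real $v$. Hence $\nk\varphi_1$ and $\bar b\bar\kappa\varphi_2$, divided by $M^{4+\alpha}n\kappa$, range over a bounded set of Schwartz functions. These functions are odd in $X_1$, and their Fourier transforms are supported in $\operatorname{supp}\hat\phi$.

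\smallskip
{\bf Step 2: testing.} For $X_1>0$ put $s=M^2X_1$ and $\Xi=\langle X_2\rangle(s+1/s)$. Suppose that $F$ is odd in $x$ and that $|F|+|x^3\p_y^3F|\le\Xi^{1/2}(1+|X_2|/s)$ at the point $A_\tau X$. We claim that
\begin{equation}\label{eq:test}
\nk\,|\langle F\circ A,\varphi_1\rangle|+\bar b\bar\kappa\,|\langle F\circ A,\varphi_2\rangle|\le C_\phi M^\alpha n\kappa .
\end{equation}
Indeed, if $\varphi$ belongs to the bounded set of Step 1, then $|\varphi|+|\p_{X_2}^{-3}\varphi|\le C_\phi|X_1|\langle X_2\rangle^{-4}$. Moreover, $X_1\,dX_1=M^{-4}s\,ds$ and $\p_{X_2}=s^{-1}x\p_y$. We estimate directly where $s\le1$, and we integrate by parts three times in $X_2$ where $s\ge1$. This gives
\[
|\langle F\circ A,\varphi\rangle|\le C_\phi M^{-4}\Big(\int_0^1s^{-1/2}\,ds+\int_1^\infty s^{-3/2}\,ds\Big),
\]
which proves \eqref{eq:test}.

\smallskip
{\bf Step 3: the errors.} Lemma~\ref{lem:traj} gives $|y_*|+h/M\approx\bar r/M$. (If $|\bar y|<h$, trap $z_*$ between the trajectories ending at $(0,\pm h)$.) At $z=A_\tau X$ we have $x=sh/M\le r$, and therefore
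\[
r\le C\frac{\bar r}M\big(s+\langle X_2\rangle\big),\qquad\frac{\bar r}M\le C\Big(r+\frac hM\langle X_2\rangle\Big)\le Cr\Big(1+\frac{\langle X_2\rangle}s\Big).
\]
Consequently,
\begin{equation}\label{eq:geom}
r/\bar r\le C\Xi/M,\qquad q\le CM\Xi,\qquad x/r\le C\Xi\,h/\bar r .
\end{equation}
Since $\tilde u(z_*)=0$, integrating \eqref{eq:gradu} along the segment from $z_*$ to $z$ gives $|\tilde u|\le C_B\nk(M\Xi)^\epsilon x(1+|X_2|/s)$. We combine this with $\cN\le B$, \eqref{eq:slow}, \eqref{eq:gradu}, \eqref{eq:E3} and Lemma~\ref{lem:beta}. We find that $F_1$ and $F_2/\bar n$ satisfy the hypothesis of Step 2 up to the factor $C_B(\nk)^2M^{2\epsilon}(h/\bar r)^\gamma$. By \eqref{eq:test} and \eqref{eq:key}, the integral in \eqref{eq:dual} is at most
\begin{equation}\label{eq:err}
C_{\phi,B}\,\alpha\,n\kappa\,(h/\bar r)^\gamma .
\end{equation}

\smallskip
{\bf Step 4: the data.} In this step $\tau=0$. Let
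\[
\omega^\sharp=\nk\,(r/\bar r)^\alpha\,xy/r^2,\qquad\eta^\sharp=\bar n\,\omega^\sharp .
\]
Then $\omega_0-\omega^\sharp=\alpha(f(R)-f(\bar R))R\,xy/r^2$, where $f=2\chi(R/R_1)(1+R)^{-2}$. We have $|(r\p_r)^kf|\le C_k\alpha P_0n_0^2$ for $k\ge1$, so $|\omega_0-\omega^\sharp|_z\le C_m\bar n\bar\kappa^2q^\epsilon x/r$. In the same way, $(\eta_0-\eta^\sharp)/\bar n$ obeys this bound. By \eqref{eq:geom}, \eqref{eq:test} and \eqref{eq:key}, the contribution of these differences to \eqref{eq:dual} is again at most \eqref{eq:err}.

By \eqref{eq:geom}, $\omega^\sharp$ satisfies the hypothesis of Step 2 up to the factor $C\nk M^{-\alpha}(h/\bar r)^\gamma$. So $(\omega^\sharp,\eta^\sharp)$ contributes at most $C_\phi n\kappa(h/\bar r)^\gamma$, which proves the first claim.

If $\bar y=0$, expand $(\omega^\sharp,\eta^\sharp)$ by \eqref{eq:super}. Each plane wave solves the frozen system, so its pairing with $(\varphi_1,\varphi_2)$ is independent of $\tau$. Evaluate the pairing at $\tau=t$, and change variables from $(\xi,k)$ to $(\xi e^{2\Lambda},\bar rke^{-\Lambda})$. This gives the main term in \eqref{eq:main}.
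\end{proof}

\subsection{The strain satisfies the model}

\begin{lemma}\label{lem:strain}
There is an absolute constant $\Gamma_0$ such that \textup{(M$_{\Gamma_0}$)} holds on $[0,T]$, provided that $R_1$ is large and $\alpha$ is small in terms of $\Gamma,m,B$.
\end{lemma}
\begin{proof}
Let $R\le R_1$. Then $\alpha\,\pl\lambda=-r\p_r\lambda^*=(\tilde S\sigma)(0)$, where $\tilde S$ has symbol $\vartheta(rk_2)$ and $\vartheta(k)=-k\hat\zeta'(k)$. This function is nonnegative and supported in $1\le|k|\le2$, and $\int_0^\infty\vartheta\,dk/k=1$. Let $0<\delta\le\frac12$. By \eqref{eq:E2} at the base points $(0,y)$, and by \eqref{eq:slow},
\[
|(\tilde S\sigma-S^x_{\delta r}\tilde S\sigma)(0)|\le CB\delta^\gamma n\kappa .
\]
The number $(S^x_{\delta r}\tilde S\sigma)(0)$ has the form $\mathcal I$ with $h=r$, $\bar y=0$ and an admissible $\phi$ such that $\tilde\phi=k_1k_2|k|^{-2}\hat\zeta(\delta k_1)\vartheta(k_2)$. So \eqref{eq:main} gives
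\[
\pl\lambda=c_\alpha\int_0^\infty\!\!\int_0^\infty\frac{v^2w}{1+v^2}\,\hat\zeta(\delta vk)\vartheta(k)k^{-1-\alpha}\,dk\,dv+O\big((CB\delta^\gamma+C_{\delta,B}\alpha)\,nP\big).
\]
The main term is at least an absolute multiple of $\int_0^1v^2w$, and at most an absolute multiple of $\int_0^\infty w$. By Proposition~\ref{prop:model}(a), the error is less than half of it if we take $\delta$ small and then $\alpha$ small.

Let $R\ge R_1$. In this region \eqref{eq:outer} and \eqref{eq:gradu} show that particles move by at most $C_Br/R$. Also $|\eta|\le C_B\alpha R^{-2}$ and $|\nabla\omega_0|\le C\alpha/(Rr)$. Hence $|\omega-\omega_0|\le C_B\alpha R^{-2}$, and \eqref{eq:E1} gives
\[
\lambda(R_1,t)=\frac12\int_{R_1}^\infty\frac{\chi(R/R_1)}{(1+R)^2}\,dR+O\Big(\frac{C_B}{R_1^2}+\frac{C_B\alpha}{R_1}\Big).
\]
Thus $\pl\lambda=\lambda$ lies between $1/(5R)$ and $1/R$. On the other hand, $\Lambda\le C/R_1$ and $1\le W(\xi,t)/W(\xi,0)\le\exp\int_0^tb/g\le2$. So both integrals in \eqref{eq:M} lie between absolute multiples of $1/R$.
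\end{proof}

We now fix $\Gamma=2\Gamma_0$.

\subsection{The buoyancy term}

\begin{lemma}\label{lem:low}
Let $\nu>0$. If $\alpha$ is small enough, then for $R\le\frac34R_1$,
\[
\|\psi_{yy}(z+x\,\cdot)\|_{C^{m-1,\gamma}(B_{1/2})}\le(\nu B+C_{\nu,m})\,n\kappa\,(x/r)^\gamma .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:E3} and interpolation, it suffices to prove, for $0<\delta<1$ and $R\le\frac78R_1$, that
\begin{equation}\label{eq:sup}
|\psi_{yy}(z)|\le(CB\delta^\gamma+C_\delta)\,n\kappa\,(x/r)^\gamma .
\end{equation}
For a Schwartz function $f$ and any $h>0$, $x'\in\R$, estimate \eqref{eq:E2} gives
\begin{equation}\label{eq:avg}
\int|f(s)|\,\big|\nabla^2\psi(x',y+hs)-\nabla^2\psi(z)\big|\,ds\le C_fB\,n\kappa\Big(\frac hr\Big)^\gamma\Big(1+\frac{|x'-x|}h\Big).
\end{equation}
Here we bounded $r/|z'|$ by $1+|z'-z|/|y+hs|$, whose $\epsilon$-th power is locally integrable in $s$. With $x$ fixed in the subscripts, decompose
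\[
\psi_{yy}=(1-S^x_{\delta x}S^y_{\delta x})\psi_{yy}+S^x_{\delta x}(S^y_{\delta x}-S^y_{x/\delta})\psi_{yy}+S^x_{\delta x}S^y_{x/\delta}\psi_{yy},
\]
and evaluate at $z$. By \eqref{eq:avg}, the first term is at most $CBn\kappa(\delta x/r)^\gamma$. The second has the form $\mathcal I$ with $h=x$, $\bar y=y$ and an admissible $\phi$ depending only on $\delta$. By Lemma~\ref{lem:duh}, it is at most $C_\delta n\kappa(x/r)^\gamma$. For the third, $\psi_{yy}$ vanishes on $\{x=0\}$ and $\p_x\psi_{yy}=-\p_y\sigma$, so
\[
S^y_{x/\delta}\psi_{yy}(x',y)=-\int_0^{x'}\p_yS^y_{x/\delta}\sigma(x'',y)\,dx'' .
\]
The kernel of $\p_yS^y_{x/\delta}$ has mean zero. Hence \eqref{eq:avg} bounds the third term by $CB\delta^{1-\gamma}n\kappa(x/r)^\gamma$.
\end{proof}

\section{Estimates at high order}\label{sec:high}

Let $[f]_z$ be the supremum of $|f(z')-f(z)|\,(x/|z'-z|)^\gamma$ over $0<|z'-z|\le x/2$. For $|J|=m$, define
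\[
\cH_J=\sup_{x>0,\ t\le T}\Big(\frac rx\Big)^\gamma\Big(\frac{[\omega_J]_z}{n\kappa}+\frac{[\eta_J]_z}{b\kappa}\Big)\le C_mB .
\]
By subdividing segments, we may restrict to $|z'-z|\le cx$ at the cost of a factor $C$.

These seminorms control $\cN$. The function $\omega_J$ vanishes at $(0,y)$ for $y\ne0$. If $|y|\ge x$, we sum its increments along the points $((2/3)^kx,y)$. If $|y|<x$, we first move to $(x,x)$. This gives
\begin{equation}\label{eq:supJ}
|\omega_J|\le C\cH_J\,n\kappa\,(x/r)^\gamma .
\end{equation}
The derivatives of orders $m-1,\dots,1$ are bounded in turn by integrating from $x=+\infty$, using \eqref{eq:slow} and the compact support. Then $\omega$ itself is bounded by integrating from the nearer coordinate axis, on which it vanishes. The same applies to $\eta$. With Lemma~\ref{lem:beta}, we conclude that
\begin{equation}\label{eq:NH}
\cN\le C+C_m\max_{|J|=m}\cH_J .
\end{equation}

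For $J=(i,j)$, put $J'=(i-2,j+2)$ if $i\ge2$, and $J'=J$ otherwise.

\begin{lemma}\label{lem:high}
Let $\nu>0$. If $R_1$ is large and $\alpha$ is small, then
\[
\cH_J\le\frac C{j+1}\,\cH_{J'}+C_m(\nu B+C_{\nu,m}),
\]
where $C$ is independent of $m$.
\end{lemma}
\begin{proof}
Write $\mathcal L=\nu B+C_{\nu,m}$, which we may assume is at least $1$. The function $\p^J\psi_{yy}$ is a second derivative of $\p^{J'}\psi$, and $\p^{J'}\psi$ is a derivative of $\psi_{yy}$ of order $m-2$. So $\Delta\psi_{J'}-\omega_{J'}$, the function $x^{-2}\psi_{J'}$, and the difference between $(\psi_{yy})_J$ and the corresponding second derivative of $\psi_{J'}$ are all controlled by Lemma~\ref{lem:low}. The interior Schauder estimate for $\psi_{J'}$ and \eqref{eq:supJ} now give
\begin{equation}\label{eq:sch}
[(\psi_{yy})_J]_z\le(C\cH_{J'}+C_m\mathcal L)\,n\kappa\,(x/r)^\gamma\qquad\text{for }R\le\tfrac23R_1 .
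\end{equation}

Take two trajectories as in Lemma~\ref{lem:traj}, with $\bar r=|z(t)|$, and put $U=(d(t)/\bar r)^\gamma$. Let $\Omega(\tau)$ and $\Pi(\tau)$ be the differences of $\omega_J$ and of $\eta_J$ between $z'(\tau)$ and $z(\tau)$. We must bound $|\Omega(t)|/(n\kappa U)$ and $|\Pi(t)|/(b\kappa U)$, where $n,b,\kappa$ are evaluated at $(\bar r,t)$. By \eqref{eq:sys} and \eqref{eq:comm},
\[
\dot\Omega=-2j\bl\,\Omega+\Pi+e_1,\qquad\dot\Pi=-(2j+1)\bl\,\Pi+e_2 .
\]
Here $e_1$ is the difference of the commutator for $\omega$. The term $e_2$ is the difference of the commutator for $\eta$ plus that of $\big(\bar b\psi_{yy}+(\beta-\bar b)\psi_{yy}-(\sigma-\bl)\eta\big)_J$. Lemma~\ref{lem:traj} gives $(d(\tau)/|z(\tau)|)^\gamma\le CM^{1/4}U$ and $q^{2\epsilon}\le CM^{1/8}$.

Suppose that $\bar R\le R_1/2$. Since $\pl\Lambda\le K\le C$, we have $M\le C(R_1/\bar R)^C$. So $|z(\tau)|^\alpha\le(CM)^\alpha\bar R\le\frac23R_1$ for small $\alpha$, and \eqref{eq:sch} applies along the trajectory. With Lemma~\ref{lem:beta}, \eqref{eq:gradu} and \eqref{eq:comm}, and using $\bar\kappa\le C\kappa$ and $C_B\alpha\le1$, we obtain
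\[
|e_1|\le\bar n^2\kappa M^{3/8}U,\qquad|e_2|\le(C\cH_{J'}+C_m\mathcal L)\,\bar b\,\bar n\,\kappa M^{3/8}U .
\]
At $\tau=0$, both $|\Omega|/\bar n$ and $|\Pi|/\bar b$ are at most $C_m\kappa M^{3/8}U$. Recall that $\bar b=b/M$, $\bar n=nM^{-1/2}$ and $\bar n\,d\tau\approx-d\log M$. Since
\[
\int_M^\infty\Big(\frac M{M'}\Big)^{2j+1}M'^{\,-5/8}\,\frac{dM'}{M'}\le\frac{M^{-5/8}}{j+1},
\]
the equation for $\Pi$ gives
\[
|\Pi(\tau)|\le\mathcal A\,b\kappa M^{-5/8}U,\qquad\mathcal A=\frac C{j+1}\,\cH_{J'}+C_m\mathcal L .
\]
The equation for $\Omega$ then gives $|\Omega(t)|\le C\mathcal A\,n\kappa U\big(1+\int_1^\infty M^{-1/8}\,dM/M\big)$. These are the required bounds.

Suppose that $\bar R\ge R_1/2$. Then $M\approx1$, and the bootstrap assumption alone gives $|\dot\Omega|\le C_B\bar n\,n\kappa U$ and $|\dot\Pi|\le C_B\bar n\,b\kappa U$. By \eqref{eq:outer}, both ratios are at most $C_m+C_B/R_1$.
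\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Fix $m\ge\max(4,2C)$, with $C$ from Lemma~\ref{lem:high}. If $i\le1$, then $J'=J$ and $j+1\ge m$, so the first term in that lemma is absorbed by the left side. Induction on $i$ and \eqref{eq:NH} give $\cN\le C_m(\nu B+C_{\nu,m})$. Choose $\nu$ with $C_m\nu\le\frac14$, then $B\ge4C_mC_{\nu,m}$, then $R_1$ large, and finally $\alpha_0$ small. Then $\cN\le B/2$, and Lemma~\ref{lem:strain} gives (M$_{\Gamma/2}$).

For $T=0$ we have $\cN\le C_m$ by \eqref{eq:data}, and we may assume that $B$ is at least twice this constant. The proof of Lemma~\ref{lem:strain} then needs only the initial values of $n,P,w$, which are explicit and do not depend on $\lambda$. So it applies without assuming \eqref{eq:M}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Write $\rho_0=-x\tilde b(R)$. Then $\nabla\rho_0=-\tilde b\,e_1-\alpha R\tilde b'\cos\theta\,(\cos\theta,\sin\theta)$. Thus $\omega_0$ and $\nabla\rho_0$ are compactly supported, smooth in $(R,\theta)$, and in $C^\alpha(\R^2)$. It follows that $u_0,\rho_0\in C^{1,\alpha}(\R^2)\cap C^\infty(\R^2\setminus\{0\})$. Since $\omega_0$ has mean zero, $u_0\in L^2$.

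We check that the bootstrap quantities vary continuously. In this paragraph, constants may depend on all parameters and on $T<T_*$. On $[0,T]$ the function $\lambda$ is $O(n_0)$. So $b/b_0$, $P/P_0$, and the two integrals in \eqref{eq:M} divided by $n_0P_0$, are bounded above and below and are Lipschitz in time, uniformly in $R$. By Lemma~\ref{lem:reg}, $\sigma$ and $\p_t\sigma$ are bounded in $C^\alpha$, so $\pl\lambda/(n_0P_0)$ is uniformly Lipschitz in time. The same lemma and oddness in $x$ bound $|\omega|_z$, $|\eta|_z$, $|\p_t\omega|_z$ and $|\p_t\eta|_z$ by a multiple of $Rx/r$. It also bounds $|\beta|_z$ and $|\p_t\beta|_z$, and the supports stay bounded. Hence $\cN$ and the best constant in \eqref{eq:M} are continuous in $T$.

By Proposition~\ref{prop:boot} and continuity, \eqref{eq:M} and $\cN\le B$ hold for every $T<T_*$. Proposition~\ref{prop:model}(c) then gives $T_*\le C$, so the solution becomes singular in finite time.

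For the rates, let $R\to0$. Then $\lambda\to\sigma(0,t)$ and, by the last equation in \eqref{eq:sys}, $b\to\beta(0,t)$. Hence $\sigma(0,t)\approx\beta(0,t)^{1/2}$ and $\p_t\beta(0,t)^{-1/2}\approx-1$. Since $b$ decreases in $R$, the bound $\cN\le B$ and \eqref{eq:gradu} give $\|\nabla u\|_\infty^2+\|\nabla\rho\|_\infty\le C_B\beta(0,t)$. By the continuation criterion, the increasing function $\beta(0,t)$ tends to infinity as $t\to T_*$. Therefore $\beta(0,t)^{-1/2}\approx T_*-t$. \qed

\section{Some closing remarks}

The model is consistent with the profile of \cite{EP}. Set $\alpha=0$ and insert $\lambda=2(1-t)^{-1}$, $b=A(1-t)^{-2}$ and $P\propto(1-t)^{-1}$ in \eqref{eq:ric}. Then $g=13(1-t)^{-1}$ and $A=130$, which is the eigenvalue found there. Our argument never needs this number. In exchange, it gives the rates only up to constants, and it does not decide whether the solution with data \eqref{eq:data} converges to a self-similar profile.

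\appendix
\section{Elliptic Estimates}\label{app:ell}

We use two forms of the Schauder estimates \cite[Chapters 4 and 6]{GT}, for $0<\gamma<1$ and $k\ge0$:
\[
\|f\|_{C^{k+2,\gamma}(B_{1/2})}\le C_k\big(\|\Delta f\|_{C^{k,\gamma}(B_{3/4})}+\|f\|_{L^\infty(B_{3/4})}\big),\qquad\|\nabla^2\Delta^{-1}f\|_{C^\gamma(\R^2)}\le C\|f\|_{C^\gamma(\R^2)} .
\]
The second is for $f$ supported in a fixed ball.

\begin{lemma}\label{lem:ell}
Suppose that $a(r)\le q^{\epsilon/2}a(\bar r)$ for all $r,\bar r>0$. Let $\omega\in C^\alpha_c$ be odd in $x$ and $y$, with $|\omega|_z\le a(r)(x/r)^\gamma$ for $x>0$. Put $\mathcal S(r)=\frac1\pi\int_{|z|>r}xy|z|^{-4}\omega\,dz$. Then
\begin{gather}
|\sigma(z)-\mathcal S(r)|+|\lambda^*(r)-\mathcal S(r)|+|r\mathcal S'(r)|\le Ca(r),\label{eq:E1}\\
|\nabla^2\psi(z')-\nabla^2\psi(z)|\le Ca(r)\Big(\frac{|z'-z|}r\Big)^\gamma\Big(1+\frac r{|z'|}\Big)^\epsilon,\label{eq:E2}\\
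|\psi_{xx}|_z+|\psi_{yy}|_z\le C_ma(r)(x/r)^\gamma,\qquad|\sigma-\lambda^*(\bar r)|_z\le C_ma(\bar r)q^\epsilon .\label{eq:E3}
\end{gather}
\end{lemma}
\begin{proof}
By scaling, take $r=1$ and $a(1)=1$. On the annulus $\frac1{16}\le|z|\le16$ we have $|\omega|\le C|x|^\gamma$ and $|\nabla\omega|\le C|x|^{\gamma-1}$, so $\omega$ is bounded in $C^\gamma$ there. Use radial cut-offs to split $\omega$ into a piece supported in this annulus, a piece supported in $|z|\le\frac18$, and a piece supported in $|z|\ge8$.

The first two pieces contribute a bounded amount to the $C^\gamma$ norm of $\nabla^2\psi$ on $\frac14\le|z|\le4$. For the third, the Newtonian kernel gives $|\nabla^3\psi|\le C\int_{|z'|\ge8}|z'|^{-3}|\omega|\,dz'\le C$ on $|z|\le4$, and its contribution to $\sigma(0)$ is $\mathcal S(1)+O(1)$. This proves the first bound in \eqref{eq:E1}, and \eqref{eq:E2} for $\frac14\le|z'|\le4$. Summing over dyadic annuli gives \eqref{eq:E2} in general. Averaging \eqref{eq:E2} along the $y$-axis gives the bound on $\lambda^*$. The bound on $\mathcal S'$ is immediate.

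By oddness, $\psi_{xx}$ and $\psi_{yy}$ vanish on $\{x=0\}$, so \eqref{eq:E2} bounds them by $Ca(r)(x/r)^\gamma$. By \eqref{eq:E1}, $|\sigma(z)-\lambda^*(\bar r)|\le Ca(\bar r)q^\epsilon$. To obtain the derivatives in \eqref{eq:E3}, subtract from $\psi$ its second-order Taylor polynomial at $z$ and apply the interior estimate on $B(z,3x/4)$. The supremum there is controlled by \eqref{eq:E2}.
\end{proof}

\section{Propagation of regularity}\label{app:reg}

\begin{lemma}\label{lem:reg}
Let $T<T_*$, and let $f$ be one of $\omega,\eta,\beta,\nabla^2\psi$ or the time derivative of one of them. On $[0,T]$, the function $f$ is bounded in $C^\alpha$, and $r^{k-\alpha}|\nabla^kf|$ is bounded for every $k\ge1$.
\end{lemma}
\begin{proof}
Let $V_1=r\p_r$ and $V_2=\p_\theta$, and put $\|f\|_k=\sum_{|J|\le k}\|V^Jf\|_{C^\alpha}$. These norms are finite for the data. If they are all finite, then $V^Jf(0)=0$ for $|J|\ge1$, which gives the stated pointwise bounds. The commutator of $V_i$ with a component of $\nabla^2\Delta^{-1}$ is a linear combination of such components. Since the supports stay bounded, $\|\nabla^2\psi\|_k\le C_k\|\omega\|_k$.

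Write $u\cdot\nabla=a_1V_1+a_2V_2$, where $a_1=u\cdot z/r^2$ and $a_2=u\cdot z^\perp/r^2$. As $u(0)=0$, each $V^Ja_i$ with $|J|\le k$ and $k\ge1$ is a sum of products of two factors. One is a smooth function of $\theta$, and the other has $C^\alpha$ norm at most $C_k\|\omega\|_{k-1}$. Multiplication by a smooth function of $\theta$ is bounded on the $C^\alpha$ functions that vanish at the origin. Hence, for $|J|\le k$,
\[
\|[V^J,u\cdot\nabla]f\|_{C^\alpha}\le C_k\|\omega\|_{k-1}\|f\|_k .
\]
Apply $V^J$ to \eqref{eq:sys}. The $C^\alpha$ estimate for transport equations gives a Gr\"onwall inequality that is linear in $\|(\omega,\eta,\beta)\|_k$, with coefficients depending only on the norms of order $k-1$. The norms of order $0$ are bounded on $[0,T]$, so all the norms are bounded by induction.

To justify this computation, perform it for the solutions with radially mollified data, whose norms $\|\cdot\|_k$ are initially bounded uniformly. By compactness and uniqueness, these solutions converge to ours on a time interval that depends only on the norms of order $0$ and on the support. Finitely many such intervals cover $[0,T]$. The bounds on the time derivatives follow from \eqref{eq:sys}.
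\end{proof}

\end{document}
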